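\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\pr{\mathsf P}
\def\ep{\mathsf E}
\def\Sbep{\widehat{\mathbb E}}
\def\tE{\widetilde{\mathbb E}}
\def\Capc{\mathbb V}
\def\cCapc{\mathcal V}
\def\dist{\operatorname{dist}}
\def\Lip{\mathscr L}

\begin{document}

\begin{center}
{\LARGE\bf L\'evy's equivalence theorem and the three series theorem in Banach spaces under the sub-linear expectations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S_n$ be the partial sums of independent tight random vectors in a separable Banach space $B$ under a sub-linear expectation. For $B=\mathbb R$, Zhang proved that $S_n$ is a Cauchy sequence in capacity if it converges in distribution to a tight limit. We prove this in every $B$, together with a version of the It\^o--Nisio theorem. We show that the tightness of the limit can be replaced by the requirement that one ball retains a positive lower capacity if and only if $B$ does not contain $c_0$. The equivalence has a quantitative form with exponent $q$ if and only if $B$ has cotype $q$. Both results improve Zhang's theorem already on the real line. Finally, the three series conditions with exponent $q$ are necessary exactly in the spaces of cotype $q$, and those with exponent $p$ are sufficient exactly in the spaces of martingale type $p$.
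\end{abstract}

\section{Introduction and main results}

By a theorem of L\'evy \cite{Levy}, a series of independent real random variables converges almost surely as soon as it converges in distribution. It\^o and Nisio \cite{IN} showed that this remains true in every separable Banach space, and that for symmetric summands it is enough to consider the one-dimensional projections. This paper studies these theorems under the sub-linear expectations of Peng \cite{Peng}.

In Peng's framework, Xu and Zhang \cite{XZ} proved the sufficient part of the three series theorem. Zhang \cite{Z} proved the necessary part and the analogue of L\'evy's theorem. Its main step, \cite[Theorem 3.2]{Z}, says that the partial sums $S_n$ form a Cauchy sequence in capacity if they converge in distribution to a tight limit. Later Zhang \cite[Theorem 3.3]{Z2} obtained the statements on the almost sure convergence without the continuity of the capacity. These theorems concern real random variables, require a tight limit, and give no rate. The proof in \cite{Z} rests on a Kolmogorov type inequality obtained by expanding $S_n^2$, which is not available for a general norm.

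We address the three restrictions together. Let $B$ be a real separable Banach space.
\begin{enumerate}
\item The equivalence holds in every $B$. The tightness of the limit can be replaced by
\begin{equation}\label{N}
\limsup_{n\to\infty}\cCapc(\|S_n\|\le R)>0\quad\text{for some }R>0,
\end{equation}
where $\cCapc$ is the lower capacity, if and only if $B$ contains no isomorphic copy of $c_0$ (Theorem \ref{th1}). On the real line, (\ref{N}) and a single test function suffice (Corollary \ref{cor1}).
\item The It\^o--Nisio theorem holds with finite-dimensional projections. It fails with one-dimensional projections, even in $\ell^2$ (Theorem \ref{th3}).
\item The capacity of $\{\max_{m<k\le n}\|S_k-S_m\|>\epsilon\}$ is at most $C\epsilon^{-q}$ times the error in the convergence in distribution when $B$ has cotype $q$. The underlying inequality characterizes cotype $q$ (Theorem \ref{th4} and Corollary \ref{cor2}).
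\item We determine the spaces in which each half of the three series theorem holds (Theorem \ref{th5}). The sufficient half needs martingale type, while Rademacher type is enough in the classical case \cite{HP}. In UMD spaces and in $L^1$ we give a necessary and sufficient condition in terms of classical series, and we show that it fails in $c_0$ (Theorem \ref{th6}).
\end{enumerate}

Our method is to compare blocks of the series with classical independent random vectors and to apply Kanter's concentration inequality \cite{Kanter} to them. The comparison with a product measure over blocks is taken from \cite[Proposition 2.1]{Z2}. Theorem \ref{th4} is a quantitative form of \cite[Lemma 3.2]{Z}, and the idea of adding the same increment repeatedly comes from there.

Section \ref{s2} contains the inequalities that we need. The equivalence theorems are proved in Section \ref{s3}, the rate in Section \ref{s4}, and the three series theorem in Section \ref{s5}. We end this section with the notation.

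Let $(\Omega,\mathscr H,\Sbep)$ be a sub-linear expectation space on $(\Omega,\mathcal F)$ as in \cite{Z}, so that $\Sbep$ is monotone, constant preserving, sub-additive and positively homogeneous. Let $\Capc$ be any monotone and sub-additive set function on $\mathcal F$ such that
$$\Sbep[f]\le \Capc(A)\le\Sbep[g]\quad\text{if } f\le I_A\le g,\ f,g\in\mathscr H,$$
and put $\cCapc(A)=1-\Capc(A^c)$. The capacity used in \cite{Z} is of this kind. We write $C_{b,Lip}$ for the bounded Lipschitz functions, and $\Lip$ for the $1$-Lipschitz functions from $B$ to $[0,1]$. Random vectors $X_1,X_2,\ldots$ are measurable maps from $\Omega$ to $B$ with $\varphi(X_1,\ldots,X_n)\in\mathscr H$ for all $\varphi\in C_{b,Lip}(B^n)$.

\begin{definition}
{\rm (i)} $Y$ is independent to $X$ if $\Sbep[\varphi(X,Y)]=\Sbep\big[\Sbep[\varphi(x,Y)]|_{x=X}\big]$ for all bounded Lipschitz $\varphi$. A sequence is independent if each $X_{n+1}$ is independent to $(X_1,\ldots,X_n)$.

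{\rm (ii)} $X$ is tight if for every $\epsilon>0$ there is a finite set $F\subset B$ with $\Sbep[\dist(X,F)\wedge1]<\epsilon$. It is symmetric if $\Sbep[\varphi(X)]=\Sbep[\varphi(-X)]$ for all $\varphi\in C_{b,Lip}(B)$.

{\rm (iii)} $S_n$ converges in distribution to a random vector $\widetilde S$, possibly on another space, if $\Sbep[\varphi(S_n)]\to\tE[\varphi(\widetilde S)]$ for all $\varphi\in C_{b,Lip}(B)$. We put
$$d(X,\widetilde X)=\sup_{\varphi\in\Lip}\big|\Sbep[\varphi(X)]-\tE[\varphi(\widetilde X)]\big|.$$

{\rm (iv)} $S_n$ is Cauchy in capacity if $\Capc(\|S_n-S_m\|>\epsilon)\to0$ as $n,m\to\infty$ for all $\epsilon>0$, or equivalently, if $\Sbep[\|S_n-S_m\|\wedge1]\to0$.
\end{definition}

On the real line, tightness means $\Capc(|X|>x)\to0$, as in \cite{Z}. On a probability space every random vector is tight. The symbols $\pr$ and $\ep$ always refer to a classical probability space, and $\sigma_1,\sigma_2,\ldots$ are independent symmetric signs on it.

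The space $B$ has {\em cotype $q$} if $(\sum\|x_i\|^q)^{1/q}\le C\,\ep\|\sum\sigma_ix_i\|$ for all finite sequences, and {\em type $p$} if $\ep\|\sum\sigma_ix_i\|\le C(\sum\|x_i\|^p)^{1/p}$. By Kahane's inequality, any other moment may be used here. It has {\em martingale type $p$} if $\ep\|\sum\eta_i\|^p\le C\sum\ep\|\eta_i\|^p$ for all finite sequences of martingale differences.

\section{Maximal and concentration inequalities}\label{s2}

From now on, $\{X_n;n\ge1\}$ is a sequence of independent tight random vectors in $B$, $S_0=0$ and $S_n=\sum_{k=1}^nX_k$. Finite sums of tight vectors are tight. For a tight $X$, let $\Theta(X)$ be the convex set of Borel probability measures $\mu$ on $B$ such that $\int\varphi\, d\mu\le\Sbep[\varphi(X)]$ for all $\varphi\in C_{b,Lip}(B)$. The first two lemmas are standard representations, which we prove for completeness.

\begin{lemma}\label{rep}
Let $X$ be tight. Every linear functional $\ell$ on $C_{b,Lip}(B)$ with $\ell(\varphi)\le\Sbep[\varphi(X)]$ is given by a measure in $\Theta(X)$. Consequently
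$$\Sbep[\varphi(X)]=\max_{\mu\in\Theta(X)}\int\varphi\,d\mu,\qquad \varphi\in C_{b,Lip}(B).$$
If $\mu\in\Theta(X)$, then $\mu(O)\le\Capc(X\in O)$ for open $O$, and $\cCapc(X\in C)\le\mu(C)$ for closed $C$.
\end{lemma}
{\bf Proof.} The functional $\ell$ is positive and $\ell(1)=1$. Given $\epsilon$, take $F$ as in the definition of tightness. For $y\in F$ put $w_y(x)=(\dist(x,F)+\epsilon-\|x-y\|)^+$. Since $0\le w_y\le\epsilon\le\sum_zw_z$, the functions $\psi_y=w_y/\sum_zw_z$ form a Lipschitz partition of unity, and
$$\Big|\varphi(x)-\sum_y\varphi(y)\psi_y(x)\Big|\le \dist(x,F)\wedge1+\epsilon,\qquad\varphi\in\Lip.$$
So the probability measure $\sum_y\ell(\psi_y)\delta_y$ is within $2\epsilon$ of $\ell$, uniformly on $\Lip$. The probability measures on $B$ are complete in the bounded Lipschitz metric \cite[Chapter 11]{Dudley}, and the first assertion follows. The second follows from the Hahn--Banach theorem. For the last one, approximate $I_O$ from below by Lipschitz functions. $\Box$

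\medskip
Call a classical sequence $\{\xi_k\}$, adapted to a filtration $\{\mathcal G_k\}$, {\em admissible} if the conditional law of $\xi_k$ given $\mathcal G_{k-1}$ belongs to $\Theta(X_k)$ almost surely. A {\em selection} is a classical independent sequence $\{\xi_k\}$ with the law of $\xi_k$ in $\Theta(X_k)$. Every selection is admissible.

\begin{lemma}\label{dp}
For $\varphi\in C_{b,Lip}(B^n)$ we have $\Sbep[\varphi(X_1,\ldots,X_n)]=\sup\ep\varphi(\xi_1,\ldots,\xi_n)$, where the supremum is over all admissible sequences.
\end{lemma}
{\bf Proof.} Let $\varphi_n=\varphi$ and
\begin{equation}\label{iter}
\varphi_{k-1}(x)=\Sbep[\varphi_k(x,X_k)]=\max_{\mu\in\Theta(X_k)}\int\varphi_k(x,y)\mu(dy),\qquad x\in B^{k-1}.
\end{equation}
These functions are bounded and Lipschitz, and $\varphi_0=\Sbep[\varphi(X_1,\ldots,X_n)]$ by independence. For an admissible sequence, $\varphi_k(\xi_1,\ldots,\xi_k)$ is a supermartingale, which gives one inequality. For the other, divide $B^{k-1}$ into countably many Borel sets of small diameter. On each set, use as the conditional law of $\xi_k$ a measure attaining the maximum in (\ref{iter}) at one of its points. The loss at each step is arbitrarily small. $\Box$

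\medskip
The recursion (\ref{iter}) has three more consequences. First, it defines on $B^{\mathbb N}$ an independent sequence with any prescribed distributions, and our examples are constructed in this way. Second, sums of independent symmetric vectors are symmetric. Third, for $0=n_0<n_1<\cdots$ the block sums $\Delta_j=S_{n_j}-S_{n_{j-1}}$ are independent. A selection $\{\zeta_j\}$ for such a sequence $\{\Delta_j\}$ is called a {\em block selection}. By Lemma \ref{dp}, the law of $\zeta_1+\cdots+\zeta_j$ belongs to $\Theta(S_{n_j})$.

If $S_n$ is not Cauchy in capacity, there are infinitely many disjoint blocks on which $\Sbep[\|S_n-S_m\|\wedge1]$ is bounded away from zero. Choose maximizing measures on these blocks and arbitrary ones on the gaps. This gives a block selection and an $\epsilon>0$ with
\begin{equation}\label{bad}
\pr(\|\zeta_j\|\ge\epsilon)\ge\epsilon\quad\text{for infinitely many }j.
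\end{equation}

The next lemma is a vector-valued form of the L\'evy inequality in \cite[Lemma 2.1]{Z}.

\begin{lemma}\label{levy}
For $t>0$ and $n>m\ge0$,
$$\Capc\Big(\max_{m<k\le n}\|S_k-S_m\|>3t\Big)\le2\max_{m\le k<n}\Capc(\|S_n-S_k\|>t).$$
\end{lemma}
{\bf Proof.} We may take $m=0$. Let $\alpha$ be the maximum on the right, and let $Z_k$ be the partial sums of an admissible sequence. By the supermartingale property above, the conditional law of $Z_n-Z_k$ given $\mathcal G_k$ is dominated by the distribution of $S_n-S_k$. So $\pr(\|Z_n-Z_k\|>t\,|\,\mathcal G_k)\le\alpha$. If $\tau$ is the first $k$ with $\|Z_k\|>2t$, then
$$\pr(\tau\le n)\le\pr(\|Z_n\|>t)+\sum_{k<n}\pr(\tau=k,\|Z_n-Z_k\|>t)\le2\alpha.$$
Apply Lemma \ref{dp} to a Lipschitz function lying between the indicators of $\{\max_k\|Z_k\|>3t\}$ and $\{\max_k\|Z_k\|>2t\}$. $\Box$

\medskip
We shall use the following classical results; see also \cite[Chapters 2, 6 and 9]{LT}.

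\begin{lemma}\label{cl}
Let $\{\xi_n\}$ be independent random vectors in $B$ on a probability space, with partial sums $Z_n$.
\begin{description}
\item[\rm(i)] {\rm(\cite{IN})} If $Z_n$ converges in probability, then it converges almost surely. For symmetric $\xi_n$, it converges almost surely if the laws of $Z_n$ are uniformly tight, or if there is a Borel probability measure $\rho$ such that $f(Z_n)$ converges in distribution to $\rho\circ f^{-1}$ for every $f\in B^*$.
\item[\rm(ii)] {\rm(\cite{Kanter})} For symmetric $\xi_n$ and $t>0$,
$$\pr(\|Z_n\|\le t)\le\frac32\Big(1+\sum_{k=1}^n\pr(\|\xi_k\|>t)\Big)^{-1/2}.$$
\item[\rm(iii)] {\rm(\cite{HJ,Kw74})} If $B$ does not contain $c_0$, the $\xi_n$ are symmetric and $\sup_n\|Z_n\|<\infty$ almost surely, then $Z_n$ converges almost surely.
\item[\rm(iv)] {\rm(\cite{HJ})} If the $\xi_n$ are uniformly bounded and $Z_n$ converges almost surely, then it converges in $L^r$ for every $r<\infty$.
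\end{description}
\end{lemma}

For a classical sequence $\{\zeta_j\}$ we write $\zeta_j^s=\zeta_j-\zeta_j'$, where $\{\zeta_j'\}$ is an independent copy.

\begin{lemma}\label{conc}
Let $\{\zeta_j\}$ be classical independent vectors with partial sums $Z_j$, and put $Q_j(t)=\sup_{a\in B}\pr(\|Z_j-a\|\le t)$. If $\zeta_j^s$ does not tend to $0$ in probability, then $Q_j(t)\to0$ for some $t>0$. If also $B$ does not contain $c_0$, then $Q_j(t)\to0$ for every $t>0$.
\end{lemma}
{\bf Proof.} We have $Q_j(t)^2\le\pr(\|Z_j^s\|\le2t)$. For some $t$ the series $\sum_j\pr(\|\zeta_j^s\|>2t)$ diverges, so Lemma \ref{cl} (ii) gives the first assertion.

Suppose that $B$ does not contain $c_0$, and let $t>0$. By Lemma \ref{cl} (iii) and the zero-one law, $\sup_j\|Z_j^s\|=\infty$ almost surely. By the classical L\'evy inequality, for every $i$ there is $i'>i$ with $\pr(\|Z_{i'}^s-Z_i^s\|>2t)\ge1/4$. Group the summands into consecutive blocks with this property, and apply Lemma \ref{cl} (ii) to the block sums. $\Box$

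\section{The convergence of infinite series}\label{s3}

Our first theorem relates the convergence in capacity to the convergence in distribution.

\begin{theorem}\label{th1}
In every separable Banach space $B$ the following are equivalent.
\begin{description}
\item[\rm(a)] $S_n$ is Cauchy in capacity.
\item[\rm(b)] $d(S_n,S_m)\to0$ as $n,m\to\infty$.
\item[\rm(c)] $S_n$ converges in distribution to a tight random vector.
\item[\rm(d)] $\Sbep[\varphi(S_n)]$ converges for every $\varphi\in C_{b,Lip}(B)$, and for every $\epsilon>0$ there is a finite set $F$ with
\begin{equation}\label{C}
\limsup_{n\to\infty}\cCapc\big(\dist(S_n,F)\le\epsilon\big)>0.
\end{equation}
\end{description}
They imply
\begin{description}
\item[\rm(e)] $\Sbep[\varphi(S_n)]$ converges for every $\varphi\in C_{b,Lip}(B)$, and {\rm(\ref{N})} holds.
\end{description}
Conversely, {\rm(e)} implies {\rm(a)} for all independent tight sequences in $B$ if and only if $B$ does not contain $c_0$.
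\end{theorem}

\begin{corollary}\label{cor1}
Let $B=\mathbb R$. Then $S_n$ is Cauchy in capacity if and only if {\rm(\ref{N})} holds and $\Sbep[\arctan S_n]$ converges.
\end{corollary}

\begin{remark}\rm
Condition (\ref{N}) cannot be omitted. If $\Sbep[\varphi(X_n)]=\varphi(0)\vee\varphi(1)$, then $\Sbep[\varphi(S_n)]=\max_{0\le k\le n}\varphi(k)$ converges for every bounded $\varphi$, but (a) fails.
\end{remark}

\begin{remark}\rm
The tightness of the summands is not assumed in \cite[Theorem 3.2 (ii)]{Z}, but it follows from the hypothesis there. Indeed, for real variables put $\varphi_R(x)=(|x|-R)^+\wedge1$ and $e(X)=\inf_R\Sbep[\varphi_R(X)]$. Let $Y$ be independent to $X$. The function $\Sbep[\varphi_R(x+Y)]$ is at least $e(Y)$. It tends to $1$ as $|x|\to\infty$, because a linear functional dominated by the distribution of $Y$ acts on compactly supported functions as a finite measure. Hence $e(X+Y)\ge e(X)\vee e(Y)$. It follows that $e(X_k)\le\lim_n\Sbep[\varphi_R(S_n)]$, which tends to $0$ as $R\to\infty$ when the limit is tight.
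\end{remark}

The second theorem adds the almost sure convergence. Its proof follows the Borel--Cantelli arguments of \cite{Z,Z2}.

\begin{theorem}\label{th2}
{\rm(i)} Suppose that $\Capc$ is countably sub-additive and $S_n$ is Cauchy in capacity. Then there is a measurable $S$ such that $\Capc(S_n\not\to S)=0$ and $\Capc(\|S_n-S\|>\epsilon)\to0$ for all $\epsilon>0$.

{\rm(ii)} Suppose that $\Capc(\bigcap_iE_i)=\lim_i\Capc(E_i)$ for all decreasing events of the form $E_i=\{(X_1,\ldots,X_{k_i})\in C_i\}$ with $C_i$ closed. If $S_n$ is not Cauchy in capacity, then $\Capc(S_n\text{ diverges})=1$.
\end{theorem}

Both hypotheses on $\Capc$ hold if it is continuous. They also hold if it is the upper probability of a weakly compact family on a Polish space on which the $X_n$ are continuous.

The third theorem is the It\^o--Nisio theorem.

\begin{theorem}\label{th3}
Suppose that every $X_n$ is symmetric. Then each of the following conditions holds if and only if $S_n$ is Cauchy in capacity.
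\begin{description}
\item[\rm(f)] For every $\epsilon>0$ there is a finite set $F$ satisfying {\rm(\ref{C})}.
\item[\rm(g)] There is a tight $\widetilde S$ such that $\pi(S_n)$ converges in distribution to $\pi(\widetilde S)$ for every $k$ and every bounded linear map $\pi:B\to\mathbb R^k$.
\end{description}
The same is true of {\rm(\ref{N})} if $B$ does not contain $c_0$. In {\rm(g)} it is not enough to take $k=1$, even when $B=\ell^2$.
\end{theorem}

The proofs need two more lemmas. The first is an analogue of L\'evy's alternative between essential convergence and vanishing concentration \cite{Levy}.

\begin{lemma}\label{dich}
Suppose that there is no sequence $\{A_n\}\subset B$ for which $S_n-A_n$ is Cauchy in capacity. Then there is $t>0$ such that
$$\sup_{a\in B}\cCapc\big(\dist(S_n-a,F)\le t\big)\to0\quad\text{for every finite }F\subset B.$$
If $B$ does not contain $c_0$, this holds for every $t>0$.
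\end{lemma}
{\bf Proof.} For $n>m$ put
$$\rho_{m,n}=\sup_{\lambda\in\Theta(S_n-S_m)}\iint(\|x-y\|\wedge1)\,\lambda(dx)\lambda(dy).$$
Assume first that $\rho_{m,n}\to0$ as $n>m\to\infty$. Fix a selection with partial sums $W_n$, and let $\nu_{m,n}\in\Theta(S_n-S_m)$ be the law of $W_n-W_m$. Then $W_n^s$ converges in probability, hence almost surely. By Fubini's theorem there are $A_n\in B$ such that $W_n-A_n$ converges almost surely. For any $\mu\in\Theta(S_n-S_m)$, convexity allows the choice $\lambda=(\mu+\nu_{m,n})/2$, which gives
$$\iint(\|x-y\|\wedge1)\,\mu(dx)\nu_{m,n}(dy)\le2\rho_{m,n}.$$
By Lemma \ref{rep} and the triangle inequality,
$$\Sbep\big[\|S_n-S_m-A_n+A_m\|\wedge1\big]\le2\rho_{m,n}+\ep\big[\|W_n-W_m-A_n+A_m\|\wedge1\big]\to0.$$
This contradicts the hypothesis.

So $\rho_{m,n}$ is bounded away from zero on infinitely many disjoint blocks, and there is a block selection for which $\zeta_j^s$ does not tend to $0$ in probability. Let $Z_j$ and $Q_j$ be as in Lemma \ref{conc}. For $n\ge n_j$, the set $\Theta(S_n)$ contains the law of $Z_j+\zeta$ for some $\zeta$ independent of $Z_j$. By Lemma \ref{rep},
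$$\cCapc\big(\dist(S_n-a,F)\le t\big)\le\pr\big(\dist(Z_j+\zeta-a,F)\le t\big)\le|F|\,Q_j(t).$$
Lemma \ref{conc} completes the proof. $\Box$

\begin{lemma}\label{shift}
Let $U$ be tight and $A_n\in B$. If $\tE[\varphi(U+A_n)]$ converges for every $\varphi\in C_{b,Lip}(B)$, then $A_n$ converges.
\end{lemma}
{\bf Proof.} We claim that if $\|b_i-b_j\|\ge4\epsilon>0$ for all $i\ne j$, then $\tE[\varphi(U+b_j)]$ diverges for some $\varphi\in C_{b,Lip}(B)$. Choose a finite $F$ such that $g=(\dist(\cdot,F)/\epsilon)\wedge1$ satisfies $\tE[g(U)]\le1/4$. An open ball of radius $2\epsilon$ contains at most one $b_j$. So, after passing to a subsequence, the sets $F+b_j$ are at distance at least $2\epsilon$ from each other. Let $G$ be their union over the even $j$, and let $\varphi=(\dist(\cdot,G)/\epsilon)\wedge1$. Then $\varphi(\cdot+b_j)\le g$ for even $j$, and $\varphi(\cdot+b_j)\ge1-g$ for odd $j$. The expectations are alternately at most $1/4$ and at least $3/4$, which proves the claim.

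By the claim, $\{A_n\}$ is totally bounded. If $a$ and $b$ are cluster points, then $\tE[\varphi(U+a)]=\tE[\varphi(U+b)]$ for all $\varphi$. Applying this to translates of $\varphi$, we see that $\tE[\varphi(U+j(b-a))]$ does not depend on $j$. The claim forces $a=b$. $\Box$

\bigskip
{\bf Proof of Theorem \ref{th1}.} Since $d(S_n,S_m)\le\Sbep[\|S_n-S_m\|\wedge1]$, (a) implies (b).

Under (b), $L(\varphi)=\lim_n\Sbep[\varphi(S_n)]$ defines a sub-linear expectation on $C_{b,Lip}(B)$, and the convergence is uniform on $\Lip$. Each $S_n$ is tight and $\dist(\cdot,F)\wedge1\in\Lip$. So the identity map on $(B,C_{b,Lip}(B),L)$ is tight, and (c) follows.

For $\epsilon\le1$ we have $\Capc(\dist(S_n,F)>\epsilon)\le\epsilon^{-1}\Sbep[\dist(S_n,F)\wedge1]$. So (c) implies (d), and clearly (d) implies (e).

Now assume (d), or assume (e) and that $B$ does not contain $c_0$. By Lemma \ref{dich}, $S_n-A_n$ is Cauchy in capacity for some $A_n$. By the first two steps, $d(S_n-A_n,U)\to0$ for a tight $U$. Since $\Lip$ is invariant under translations,
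\begin{equation}\label{transl}
\Sbep[\varphi(S_n)]-\tE[\varphi(U+A_n)]\to0,\qquad\varphi\in C_{b,Lip}(B).
\end{equation}
By Lemma \ref{shift}, $A_n$ converges, and (a) follows.

Finally, let $\{e_n\}\subset B$ be equivalent to the unit vector basis of $c_0$, and let $\Sbep[\varphi(X_n)]=\varphi(0)\vee\varphi(e_n)$. Then
$$\Sbep[\varphi(S_n)]=\max_{I\subset\{1,\ldots,n\}}\varphi\Big(\sum_{i\in I}e_i\Big)$$
is non-decreasing in $n$, and so it converges. All these sums lie in one ball, so $\cCapc(\|S_n\|\le R)=1$ for some $R$ and all $n$. Thus (e) holds. But $\Sbep[\|X_n\|\wedge1]=\|e_n\|\wedge1\not\to0$, so (a) fails. $\Box$

\bigskip
{\bf Proof of Corollary \ref{cor1}.} The necessity is contained in Theorem \ref{th1}. Conversely, (\ref{N}) gives (\ref{transl}) as above. Put $\varphi(x)=(|x|-R)^+\wedge1$. Then $\liminf_n\Sbep[\varphi(S_n)]<1$, while $\tE[\varphi(U+a)]\to1$ as $|a|\to\infty$. So $\{A_n\}$ has a finite cluster point $a_0$. The function $g(a)=\tE[\arctan(U+a)]$ is continuous. It is strictly increasing, because the maximum in Lemma \ref{rep} is attained. By (\ref{transl}), $g(A_n)$ converges, and its limit must be $g(a_0)$. Hence $A_n\to a_0$. $\Box$

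\bigskip
{\bf Proof of Theorem \ref{th2}.} (i) By Lemma \ref{levy} there are $n_1<n_2<\cdots$ such that the events
$$D_j=\Big\{\max_{n_j<k\le n_{j+1}}\|S_k-S_{n_j}\|>2^{-j}\Big\}$$
satisfy $\Capc(D_j)\le2^{-j}$. Let $S=\lim S_n$ where the limit exists, and $S=0$ elsewhere. Outside $\bigcup_{i\ge j}D_i$, which has capacity at most $2^{1-j}$, the limit exists and $\sup_{k\ge n_j}\|S_k-S\|\le2^{2-j}$. Both assertions follow.

(ii) Take a block selection satisfying (\ref{bad}). Almost surely $\|\zeta_j\|\ge\epsilon$ infinitely often. So for $\gamma>0$ there are $j_1<j_2<\cdots$ such that
$$\pr\Big(\max_{j_l<j\le j_{l+1}}\|\zeta_j\|\ge\epsilon\text{ for all }l\Big)\ge1-\gamma.$$
Let $E_i=\{\min_{l\le i}\max_{j_l<j\le j_{l+1}}\|\Delta_j\|\ge\epsilon/2\}$. Lemma \ref{dp}, with a Lipschitz cut-off, gives $\Capc(E_i)\ge1-\gamma$. Hence $\Capc(\bigcap_iE_i)\ge1-\gamma$, and $S_n$ diverges on this intersection. $\Box$

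\bigskip
{\bf Proof of Theorem \ref{th3}.} All the conditions are necessary by Theorem \ref{th1}. Assume (f), or (\ref{N}) in a space without $c_0$. By Lemma \ref{dich}, some $S_n-A_n$ is Cauchy in capacity. By symmetry, so is $-S_n-A_n$. Hence so is their difference $2S_n$.

Assume (g), and suppose that $S_n$ is not Cauchy in capacity. Take a block selection satisfying (\ref{bad}). The sets $\Theta(\Delta_j)$ are convex and invariant under $x\mapsto-x$. Averaging each law with its reflection, we may assume that the $\zeta_j$ are symmetric. Their partial sums $Z_j$ satisfy
$$\limsup_j\ep\psi(\pi Z_j)\le\tE[\psi(\pi\widetilde S)],\qquad\psi\in C_{b,Lip}(\mathbb R^k).$$
So the laws of $\pi Z_j$ are uniformly tight, and $\pi Z_j$ converges almost surely by Lemma \ref{cl} (i). The functions $\psi\circ\pi$, with all $k$ allowed, form a linear subspace of $C_{b,Lip}(B)$. On it, $\ell(\varphi)=\lim_j\ep\varphi(Z_j)$ is linear and dominated by $\tE[\varphi(\widetilde S)]$. By the Hahn--Banach theorem and Lemma \ref{rep}, $\ell$ is given by a Borel probability measure on $B$. By Lemma \ref{cl} (i), $Z_j$ converges almost surely, which contradicts (\ref{bad}).

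For the last assertion, let $G,G_1,G_2,\ldots$ be independent G-normal variables with distribution $N(0,[0,1])$. Recall from \cite{Peng} that $aG_1+bG_2$ is distributed as $\sqrt{a^2+b^2}\,G$ for real $a,b$, and that $\Theta(G)$ contains $\delta_0$ and the standard normal law. In particular $\Sbep[\psi(tG)]$ is a non-decreasing function of $|t|$.

In $\ell^2$, put $X_n=n^{-1/2}G_ne_n$ and $K=\{(n^{-1/2}u_n)_n:\|u\|\le1\}$. The set $K$ is compact, so
$$\tE[\varphi(\widetilde S)]=\sup_{v\in K}\Sbep[\varphi(Gv)]$$
is the distribution of a tight vector. For $f\in\ell^2$ let $s=(\sum_nf_n^2/n)^{1/2}=\max_{v\in K}|f(v)|$. Then $f(\widetilde S)$ is distributed as $sG$, which is the limit in distribution of $f(S_n)$. However, $\{n^{-1/2}g_ne_n\}$ with classical independent standard normal $g_n$ is a selection, and its series diverges since $\sum g_n^2/n=\infty$ almost surely. By Lemma \ref{dp}, $S_n$ is not Cauchy in capacity. $\Box$

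\section{The rate of convergence}\label{s4}

In \cite[Lemma 3.2]{Z} it is shown for real variables that, if $X$ is tight and an independent increment $Y$ leaves its distribution unchanged, then $Y$ vanishes. The following theorem gives a sharp quantitative form.

\begin{theorem}\label{th4}
Suppose that $B$ has cotype $q<\infty$. For $R>0$ and $0<\eta\le1$ there is $C=C(B,q,R,\eta)$ with the following property. If $X$ and $Y$ are tight, $Y$ is independent to $X$, and $\cCapc(\|X\|\le R)\ge\eta$, then
\begin{equation}\label{rate}
\Sbep\big[\|Y\|^q\wedge1\big]\le C\,d(X+Y,X).
\end{equation}
Conversely, let $1\le q<\infty$. If {\rm(\ref{rate})} holds with $R=1$, $\eta=1/2$ and a fixed $C$ for all such vectors on classical probability spaces, then $B$ has cotype $q$.
\end{theorem}

In particular, on the real line and in Hilbert spaces (\ref{rate}) holds with $q=2$ and with no smaller exponent.

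\begin{corollary}\label{cor2}
Suppose that $B$ has cotype $q$ and $S_n$ converges in distribution to a tight $\widetilde S$. Choose $R$ with $\sup_k\Capc(\|S_k\|>R)\le1/2$. Then for $n>m$ and $0<\epsilon\le1$,
$$\Capc\Big(\max_{m<k\le n}\|S_k-S_m\|>\epsilon\Big)\le\frac{C(B,q,R)}{\epsilon^q}\,\sup_{k\ge m}d(S_k,\widetilde S).$$
\end{corollary}

By Theorem \ref{th1}, such an $R$ exists and the last supremum tends to $0$. The corollary follows from Lemma \ref{levy}, Markov's inequality and (\ref{rate}) with $X=S_k$, $Y=S_n-S_k$.

\bigskip
{\bf Proof of Theorem \ref{th4}.} By cotype, Kahane's inequality and the Paley--Zygmund inequality, there is $\kappa\in(0,1)$ such that for all finite sequences in $B$,
\begin{equation}\label{PZ}
\pr\Big(\Big\|\sum\sigma_ix_i\Big\|\ge\kappa\Big(\sum\|x_i\|^q\Big)^{1/q}\Big)\ge\kappa.
\end{equation}
Let $\delta>d(X+Y,X)$, $\mu\in\Theta(X)$ and $\nu\in\Theta(Y)$. Let $\xi_0,\xi_1,\ldots$ be classical independent vectors, $\xi_0$ with law $\mu$ and the others with law $\nu$. Write $Z_k=\xi_1+\cdots+\xi_k$, and put
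$$a=\frac\eta2,\quad r=R+1,\quad l=\Big\lceil\frac2a\Big\rceil,\quad\gamma=\frac\kappa4\wedge\frac a{2l},\quad M=\Big\lceil\frac9{4a^4\gamma}\Big\rceil,\quad H=\Big\lfloor\frac a{M\delta}\Big\rfloor.$$
Note that $M\ge l$.

The operator $T\varphi(x)=\ep\varphi(x+\xi_1)$ maps $\Lip$ into itself. By independence,
$$\Sbep[T\varphi(X)]\le\Sbep[\varphi(X+Y)]\le\Sbep[\varphi(X)]+\delta,\qquad\varphi\in\Lip.$$
Iterating with $\varphi(x)=(\|x\|-R)^+\wedge1$ gives $\ep\varphi(\xi_0+Z_k)\le\Sbep[T^k\varphi(X)]\le1-\eta+k\delta$. Hence
\begin{equation}\label{stay}
\pr(\|\xi_0+Z_k\|\le r)\ge a,\qquad0\le k\le MH.
\end{equation}

Next we show that, with $t=4r(l+1)$,
\begin{equation}\label{small}
\pr(\|Z_h\|>t)\le\gamma,\qquad0\le h\le H.
\end{equation}
Let $1\le h\le H$. By (\ref{stay}) and Fubini's theorem, $Z_{Mh}$ lies in some ball of radius $r$ with probability at least $a$. So $\pr(\|Z_{Mh}^s\|\le2r)\ge a^2$. Applying Lemma \ref{cl} (ii) to $M$ blocks of length $h$, we get
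$$\pr(\|Z_h^s\|>2r)\le\frac9{4a^4M}\le\gamma.$$
Thus $\pr(\|Z_h-b\|>2r)\le\gamma$ for some $b\in B$, and $\pr(\|Z_{jh}-jb\|>2rl)\le l\gamma\le a/2$ for $0\le j\le l$. Together with (\ref{stay}), this gives
$$\pr\big(\|\xi_0+jb\|\le r(2l+1)\big)\ge a/2,\qquad j=0,\ldots,l.$$
Since $(l+1)a/2>1$, two of these events intersect. So $\|b\|\le2r(2l+1)$, and (\ref{small}) follows.

Take the signs independent of the $\xi_i$. Given the signs, $\sum_{i=1}^H\sigma_i\xi_i$ is the difference of two vectors distributed as $Z_h$ and $Z_{H-h}$ for some $h$. By (\ref{small}), its norm exceeds $2t$ with probability at most $2\gamma\le\kappa/2$. Conditioning on the $\xi_i$ instead and using (\ref{PZ}), we obtain
$$\pr\Big(\sum_{i=1}^H\|\xi_i\|^q>A\Big)\le\frac12,\qquad A=(2t/\kappa)^q.$$
Since $e^{-u}\le1-(u\wedge1)/2$ for $u\ge0$,
$$\tfrac12e^{-A}\le\big(\ep e^{-\|\xi_1\|^q}\big)^H\le\exp\big\{-\tfrac H2\,\ep[\|\xi_1\|^q\wedge1]\big\}.$$
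If $H\ge1$, then $H\ge a/(2M\delta)$, and so $\ep[\|\xi_1\|^q\wedge1]\le4(A+1)M\delta/a$. If $H=0$, this bound exceeds $1$ and is trivial. Taking the supremum over $\nu$ and letting $\delta\downarrow d(X+Y,X)$ proves (\ref{rate}).

For the converse, let $N_1,\ldots,N_n$ be independent compound Poisson processes of rate $1$ with symmetric jumps $\pm1$. Let $W_t=\sum_iN_i(t)x_i$, with the $x_i\in B$ scaled so that $\ep\|W_1\|=1/3$. Then $\|x_i\|\le1$, because $\ep|N_i(1)|\ge1/e$. Let $U$ be uniform on $[0,1]$ and independent of $W$, and put
$$X=W_U,\qquad Y=W_{U+\delta}-W_U.$$
These vectors are independent, and $\pr(\|X\|>1)\le1/3$. The total variation distance between $U$ and $U+\delta$ is at most $\delta$, so $d(X+Y,X)\le\delta$. The event of exactly one jump gives
$$\delta e^{-n\delta}\sum_i\|x_i\|^q\le\ep[\|Y\|^q\wedge1]\le C\delta.$$
Letting $\delta\to0$ and removing the scaling, we get
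\begin{equation}\label{pois}
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le3C^{1/q}\,\ep\Big\|\sum_iN_i(1)x_i\Big\|.
\end{equation}
Since $\ep\max_{i\le n}|N_i(1)|=O(\log n)$, (\ref{pois}) shows that $B$ does not contain the spaces $\ell_\infty^n$ uniformly. By Maurey and Pisier \cite{MP} (see also \cite[Chapter 9]{LT}), such a space has finite cotype, and in it $\ep\|\sum\theta_ix_i\|\le C'\ep\|\sum\sigma_ix_i\|$ for independent copies $\theta_i$ of any symmetric real variable with all moments finite. Here $C'$ depends only on $B$ and the law of $\theta_1$. So (\ref{pois}) implies cotype $q$. $\Box$

\section{Three series theorem}\label{s5}

For $c>0$ put $x^c=x\min\{1,c/\|x\|\}$ and $m_c(\mu)=\int x^c\mu(dx)$, and write $\Theta_n=\Theta(X_n)$. Consider the following conditions.
\begin{description}
\item[\rm(S1)] $\sum_n\Capc(\|X_n\|>c)<\infty$.
\item[\rm(S2)] $\sum_nm_c(\mu_n)$ converges for every choice of $\mu_n\in\Theta_n$.
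\item[\rm(S3)$_p$] $\sum_n\sup_{\mu\in\Theta_n}\int\|x^c-m_c(\mu)\|^p\mu(dx)<\infty$.
\end{description}

\begin{theorem}\label{th5}
Let $1<p\le2\le q<\infty$.
\begin{description}
\item[\rm(i)] If $S_n$ is Cauchy in capacity, then {\rm(S1)} and {\rm(S2)} hold for all $c>0$.
\item[\rm(ii)] Condition {\rm(S3)$_q$} holds for all $c>0$ and all sequences with $S_n$ Cauchy in capacity if and only if $B$ has cotype $q$.
\item[\rm(iii)] Conditions {\rm(S1)}, {\rm(S2)} and {\rm(S3)$_p$}, for some $c>0$, always imply that $S_n$ is Cauchy in capacity if and only if $B$ has martingale type $p$.
\end{description}
\end{theorem}

A space of type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kw72}. So we have the following corollary.

\begin{corollary}
Conditions {\rm(S1)}, {\rm(S2)} and {\rm(S3)$_2$} characterize the series which are Cauchy in capacity if and only if $B$ is isomorphic to a Hilbert space.
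\end{corollary}

There is also an exact criterion in a much larger class of spaces. We say that $B$ has the {\em decoupling property} if
$$\ep\Big\|\sum\eta_k\Big\|^2\le D\,\ep\Big\|\sum\eta_k'\Big\|^2$$
for a constant $D$ and all finite square integrable martingale difference sequences $\{\eta_k,\mathcal G_k\}$. Here, given $\bigvee_k\mathcal G_k$, the $\eta_k'$ are independent and $\eta'_k$ has the conditional law of $\eta_k$ given $\mathcal G_{k-1}$. All UMD spaces have this property, by results of Hitczenko and McConnell, and so does $L^1$; see \cite{CV}. In particular it holds in $L^r$ for $1\le r<\infty$.

\begin{theorem}\label{th6}
If $B$ has the decoupling property, then $S_n$ is Cauchy in capacity if and only if
\begin{description}
\item[\rm(S0)] $\sum_n\xi_n$ converges almost surely for every selection $\{\xi_n\}$.
\end{description}
Condition {\rm(S0)} is not sufficient if $B$ has type $p$ but not martingale type $p$ for some $p\in(1,2]$, or if $B$ has no finite cotype.
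\end{theorem}

The counterexamples come from the next lemma.

\begin{lemma}\label{ex}
Suppose that $B$ does not have martingale type $p\in(1,2]$. Then there is an independent sequence, divided into consecutive finite blocks $J_1,J_2,\ldots$, with the following properties. For $n\in J_j$, every $\mu\in\Theta_n$ is symmetric, is supported by a finite subset of the unit ball depending only on $j$, and satisfies $\int\|x\|^pd\mu=2^{-j}/|J_j|$. Moreover, $S_n$ is not Cauchy in capacity.
\end{lemma}
{\bf Proof.} Consider finite dyadic martingales $f_k=\sum_{i\le k}\sigma_iv_i$, where $v_i$ is a function of $\sigma_1,\ldots,\sigma_{i-1}$. Write $f^*=\max_k\|f_k\|$, $s_k=(\sum_{i\le k}\|v_i\|^p)^{1/p}$ and $s=\max_ks_k$. Let $\beta=1/18$. We claim that for every $a\in(0,1]$ there is such a martingale with
\begin{equation}\label{dy}
s\le a\ \text{ everywhere},\qquad\pr(f^*>1)>\beta.
\end{equation}

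Suppose that this fails for some $a$. We use Burkholder's good-$\lambda$ argument \cite{Bu}. For any dyadic $f$, let $\tau$ be the first $k$ with $\|f_k\|>\lambda$. Given the signs up to $\tau$, the sums $\lambda^{-1}\sum_{\tau<i\le k}\sigma_iv_iI\{s_i\le a\lambda\}$ form a dyadic martingale satisfying the first condition in (\ref{dy}). Also $\|f_\tau\|\le2\lambda$ when $\tau<\infty$ and $s\le a\lambda$. Therefore
$$\pr(f^*>3\lambda,\ s\le a\lambda)\le\beta\,\pr(f^*>\lambda).$$
Integration gives $(3^{-p}-\beta)\ep(f^*)^p\le a^{-p}\ep s^p$. This is the martingale type inequality for dyadic martingales. By Pisier's renorming theorem \cite{Pisier} it implies the inequality for all martingales, which is a contradiction.

For each $j$, take $f$ as in (\ref{dy}) with $a^p=\beta2^{-j-1}$. Let $K_j$ be the finite set of non-zero values of its $v_i$. Choose $|J_j|$ so large that $h=2^{-j}/|J_j|\le\min_{v\in K_j}\|v\|^p$, and put
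$$\mu_v=\Big(1-\frac h{\|v\|^p}\Big)\delta_0+\frac h{2\|v\|^p}(\delta_v+\delta_{-v}),\qquad \Sbep[\varphi(X_n)]=\max_{v\in K_j}\int\varphi\,d\mu_v,\quad n\in J_j.$$
Then $\Theta_n$ is the convex hull of the $\mu_v$, and it has the stated properties.

We now construct an admissible sequence on $J_j$ which follows the path of $f$. Suppose that $\sigma_1,\ldots,\sigma_{i-1}$ have been determined. If $v_i\ne0$, draw repeatedly from $\mu_{v_i}$ until a non-zero value appears, and define $\sigma_i$ by writing this value as $\sigma_iv_i$. If $v_i=0$, determine $\sigma_i$ by an auxiliary coin without using a step. After the end of $f$, use any fixed $\mu_v$.

If unlimited time is allowed, the signs so obtained are independent and symmetric, and the expected number of steps needed is $\ep s^p/h\le\beta|J_j|/2$. So the path is completed within $J_j$ with probability at least $1-\beta/2$. By (\ref{dy}), some partial sum over $J_j$ has norm greater than $1$ with probability at least $\beta/2$. By Lemma \ref{dp}, the corresponding event for $\{X_n\}$ has capacity at least $\beta/2$. As this holds for every $j$, Lemma \ref{levy} shows that $S_n$ is not Cauchy in capacity. $\Box$

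\bigskip
{\bf Proof of Theorems \ref{th5} and \ref{th6}.} We begin with the necessity of the conditions. If $S_n$ is Cauchy in capacity, then (S0) holds by Lemma \ref{dp} and Lemma \ref{cl} (i).

Assume (S0), and let $\{\xi_n\}$ be a selection with laws $\mu_n$. By the Borel--Cantelli lemma, $\sum_n\mu_n(\|x\|>c/2)<\infty$. By Lemma \ref{rep} one can choose $\mu_n$ with $\mu_n(\|x\|>c/2)\ge\Capc(\|X_n\|>c)$, so (S1) holds. For every selection, $\sum\xi_n^c$ converges almost surely, and in every $L^r$ by Lemma \ref{cl} (iv). This gives (S2), and also that
\begin{equation}\label{cent}
\sum_n\big(\xi_n^c-m_c(\mu_n)\big)\ \text{ converges in $L^r$ for all }r<\infty.
\end{equation}
If $B$ has cotype $q$, then symmetrization gives $\sum\ep\|\eta_n\|^q\le C\,\ep\|\sum\eta_n\|^q$ for independent centered $\eta_n$. Choose $\mu_n$ within $2^{-n}$ of the supremum in (S3)$_q$. Then (\ref{cent}) gives (S3)$_q$.

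Next we prove the sufficiency. We use the following observation. If non-negative numbers $w_{m,n}(\mu_{m+1},\ldots,\mu_n)$ tend to $0$ as $n>m\to\infty$ for every choice of $\mu_k\in\Theta_k$, then they do so uniformly in the choice. Otherwise we could combine bad choices on disjoint blocks into one sequence.

Assume (S1) and (S2). Let $\{\xi_k\}$ be admissible with conditional laws $\lambda_k$. Then the $\eta_k=\xi_k^c-m_c(\lambda_k)$ are martingale differences, and $\pr(\xi_k\ne\xi_k^c)\le\Capc(\|X_k\|>c)$. With all sums over $m<k\le n$,
\begin{equation}\label{three}
\ep\Big[\Big\|\sum\xi_k\Big\|\wedge1\Big]\le\sum\Capc(\|X_k\|>c)+\sup_{\mu_k\in\Theta_k}\Big\|\sum m_c(\mu_k)\Big\|+\ep\Big\|\sum\eta_k\Big\|.
\end{equation}
The first two terms tend to $0$ by (S1), (S2) and the observation. If $B$ has martingale type $p$ and (S3)$_p$ holds, then
$$\ep\Big\|\sum\eta_k\Big\|^p\le C\sum\sup_{\mu\in\Theta_k}\int\|x^c-m_c(\mu)\|^p\mu(dx)\to0.$$
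Suppose instead that $B$ has the decoupling property and (S0) holds. Let $w_{m,n}(\mu_{m+1},\ldots,\mu_n)$ be the second moment of the norm of the part $m<k\le n$ of the series (\ref{cent}). Then
$$\ep\Big\|\sum\eta_k\Big\|^2\le D\,\ep\,w_{m,n}(\lambda_{m+1},\ldots,\lambda_n)\le D\sup w_{m,n}\to0$$
by (\ref{cent}) and the observation. In both cases (\ref{three}) tends to $0$ uniformly over the admissible sequences. By Lemma \ref{dp}, $S_n$ is Cauchy in capacity.

It remains to give the counterexamples. If $B$ does not have cotype $q$, then for each $j$ there is a finite sequence with $\ep\|\sum\sigma_ix_i\|\le2^{-j}$ and $\sum\|x_i\|^q\ge1$. Placing these sequences one after another gives a convergent classical series for which (S3)$_q$ fails.

If $B$ does not have martingale type $p$, the sequence in Lemma \ref{ex} satisfies (S1), (S2) and (S3)$_p$ with $c=1$, and $S_n$ is not Cauchy in capacity. If $B$ also has type $p$, then the series of every selection converges in $L^p$, so (S0) holds.

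Finally, suppose that $B$ has no finite cotype. James \cite{James} constructed a non-reflexive space $E$ of type $2$, which we may take separable. It does not have martingale type $2$, since that would imply reflexivity \cite{Pisier}. Apply Lemma \ref{ex} in $E$ with $p=2$. By \cite{MP}, $B$ contains the spaces $\ell_\infty^n$ almost isometrically. So there are linear maps $T_j:\operatorname{span}K_j\to B$ with $\|x\|/2\le\|T_jx\|\le\|x\|$. Replace the measures on the $j$-th block by their images under $T_j$. The admissible sequences constructed in Lemma \ref{ex} show that the new series is not Cauchy in capacity. For any selection, every sum over a part of $J_j$ has $L^2$ norm $O(2^{-j/2})$, by the type $2$ of $E$. These bounds are summable, so (S0) holds. $\Box$

\begin{remark}\rm
By (\ref{bad}), in every $B$ the sequence $S_n$ is Cauchy in capacity if and only if the series of every block selection converges almost surely. Theorem \ref{th6} says that blocks of length one are enough under the decoupling property, and are not enough in general. We have not determined the exact class of spaces in which they are enough. In particular, we do not know whether this class is larger than the class of spaces with the decoupling property.
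\end{remark}

\begin{thebibliography}{99}

\bibitem{Bu} Burkholder, D. L.: Distribution function inequalities for martingales. \emph{Ann. Probab.}, \textbf{1}, 19--42 (1973)

\bibitem{CV} Cox, S., Veraar, M.: Vector-valued decoupling and the Burkholder--Davis--Gundy inequality. \emph{Illinois J. Math.}, \textbf{55}, 343--375 (2011)

\bibitem{Dudley} Dudley, R. M.: \emph{Real Analysis and Probability}. Cambridge University Press, 2002

\bibitem{HJ} Hoffmann-J{\o}rgensen, J.: Sums of independent Banach space valued random variables. \emph{Studia Math.}, \textbf{52}, 159--186 (1974)

\bibitem{HP} Hoffmann-J{\o}rgensen, J., Pisier, G.: The law of large numbers and the central limit theorem in Banach spaces. \emph{Ann. Probab.}, \textbf{4}, 587--599 (1976)

\bibitem{IN} It\^o, K., Nisio, M.: On the convergence of sums of independent Banach space valued random variables. \emph{Osaka J. Math.}, \textbf{5}, 35--48 (1968)

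\bibitem{James} James, R. C.: Nonreflexive spaces of type 2. \emph{Israel J. Math.}, \textbf{30}, 1--13 (1978)

\bibitem{Kanter} Kanter, M.: Probability inequalities for convex sets and multidimensional concentration functions. \emph{J. Multivariate Anal.}, \textbf{6}, 222--236 (1976)

\bibitem{Kw72} Kwapie\'n, S.: Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients. \emph{Studia Math.}, \textbf{44}, 583--595 (1972)

\bibitem{Kw74} Kwapie\'n, S.: On Banach spaces containing $c_0$. \emph{Studia Math.}, \textbf{52}, 187--188 (1974)

\bibitem{LT} Ledoux, M., Talagrand, M.: \emph{Probability in Banach Spaces}. Springer, Berlin, 1991

\bibitem{Levy} L\'evy, P.: \emph{Th\'eorie de l'addition des variables al\'eatoires}. Gauthier-Villars, Paris, 1937

\bibitem{MP} Maurey, B., Pisier, G.: S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.}, \textbf{58}, 45--90 (1976)

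\bibitem{Peng} Peng, S. G.: \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, Berlin, 2019

\bibitem{Pisier} Pisier, G.: Martingales with values in uniformly convex spaces. \emph{Israel J. Math.}, \textbf{20}, 326--350 (1975)

\bibitem{XZ} Xu, J. P., Zhang, L. X.: Three series theorem for independent random variables under sub-linear expectations with applications. arXiv:1712.08279 (2017)

\bibitem{Z} Zhang, L. X.: The convergence of the sums of independent random variables under the sub-linear expectations. arXiv:1902.10872 (2019)

\bibitem{Z2} Zhang, L. X.: The sufficient and necessary conditions of the strong law of large numbers under the sub-linear expectations. arXiv:2104.08471 (2021)

\end{thebibliography}
\end{document}
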